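\documentclass[10pt,twocolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sec}{\mathcal{S}_G}

\begin{document}

\title{\color{blue}\bf Renormalisation Group flow of General Relativity at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact renormalisation group (RG) equation for classical gravity was recently proposed as a route to the strong-field two-body problem, but its solutions have been constructed only order by order. We solve it non-perturbatively in the canonical formulation, where the flow integrates out the constrained fields of a maximal slice and ends on the exact ADM Hamiltonian. For arbitrary masses, momenta and gravitational-wave content, the flow has a unique global solution at every value of Newton's constant $G$. This solution is holomorphic in the half-plane $\RE G>0$, where the running energy has non-negative real part, and no wider sector is possible. It follows that the Post-Minkowskian series of the Hamiltonian is Borel summable at every coupling. An explicit resummation converges geometrically, with an explicit error bound, even where the series itself diverges. For black-hole data, Pad\'e approximants bound the energy from both sides.
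\end{abstract}

\maketitle

\subsection*{\color{blue}Introduction}

Analytical models of gravitational-wave sources are built from weak-field expansions, yet they are used up to merger, where the field is strong. This raises the question of whether the Post-Minkowskian (PM) coefficients determine the strong-field answer, and of how to extract it with a controlled error.

Guti\'errez, Falls and Codello \cite{GFC1} proposed to attack the strong-field regime with a classical RG equation. They checked it through 3PM order and used it to obtain the first Post-Newtonian (1PN) action without the three-graviton vertex. They later showed that it is a Legendre transform of the classical Polchinski equation \cite{GFC2,Polchinski}. That argument assumes that the required stationary points and inverse operators exist. It leaves open whether the flow can be integrated to $k=0$ at finite coupling, and whether any sequence of truncations converges there.

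Other work addresses parts of this question. For real coupling, the constraint equations on maximal slices are solvable without smallness assumptions \cite{Lich,Exist}. The relation of perturbation series to exact solutions near zero coupling was studied in \cite{Rendall}. All-order resummations are known for the Schwarzschild metric \cite{DamgaardLee} and for sectors of the static two-body potential \cite{Static}, while the general convergence question is still discussed \cite{DamgaardPlante}. Pad\'e approximants are widely used for binaries, but without a convergence theorem, and their effectiveness has been disputed \cite{PadeGR}.

In this Letter we settle both open points for the RG equation written in canonical variables. The flow exists globally and is unique (Theorem~\ref{th:flow}). Its solution continues to the whole half-plane $\RE G>0$ (Theorem~\ref{th:half}). Its PM truncations, after an explicit change of variable, converge at every coupling (Theorem~\ref{th:sum}), and for black holes they give two-sided bounds (Theorem~\ref{th:pade}). We assume no symmetry, no slow motion and no weak field. The main new step is Theorem~\ref{th:half}, for which we know of no precedent in the literature on the constraints.

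Our flow removes the constrained fields and keeps the two radiative polarisations as arguments. Its endpoint is therefore the reduced Hamiltonian of the full theory, rather than the Fokker action considered in \cite{GFC1}. By its PM series we mean the expansion in $G$ at fixed free data. All proofs are in the Supplementary Material.

\subsection*{\color{blue}A canonical RG equation for GR}

We set $c=1$ and $\kappa=32\pi G$. The equation of \cite{GFC1} reads
\begin{equation}\label{eq:GFC}
\partial_kS_k=-\frac{\kappa}{2}\,S_k^{(1)}\cdot\partial_k\big(S_{\rm g}^{(2)}+R_k\big)^{-1}\cdot S_k^{(1)} ,
\end{equation}
where $S_{\rm g}$ is the gravitational action and $R_k$ is a regulator. Global solvability is not automatic. With the covariant propagator and the Litim regulator used in \cite{GFC1}, the 1PM flow of a slow circular binary of frequency $\Omega$ has a double pole at $k=2\Omega$ (see Supplementary Material). The pole comes from the frequency dependence of the propagator. This suggests letting the flow act on the instantaneous fields.

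Let $(\Sigma,\gamma)$ be a smooth, connected, complete Riemannian three-manifold with zero scalar curvature and finitely many asymptotically flat ends. On each end $\gamma-\delta=O(1/r)$, with the corresponding decay of derivatives. Examples are flat space, scalar-flat Brill waves, and the Brill--Lindquist geometry of any number of black holes \cite{BL}. In the conformal method \cite{Lich}, the metric and extrinsic curvature of a maximal slice are
\begin{equation*}
h_{ij}=\psi^4\gamma_{ij}\,,\qquad K_{ij}=G\,\psi^{-2}A_{ij}\,,
\end{equation*}
with $A$ trace-free and $\psi\to1$ at every end.

Matter consists of particles of mass $m\ge0$ and canonical momentum $p_i$. Their number per unit $\gamma$-volume at $x$ is a measure $d\mu_x(m,p)\ge0$. This covers two extended bodies with arbitrary velocities, as well as any collisionless gas. The momentum constraint, $\nabla^jA_{ij}=8\pi\int p_i\,d\mu_x$, is linear and contains neither $\psi$ nor $G$. We take $A$ to be any solution, and its free part is the momentum of the waves. Norms, derivatives and volumes refer to $\gamma$. Define
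\begin{equation*}
e(x)=\int\!\sqrt{m^2+|p|^2}\,d\mu_x\,,\qquad a(x)=\frac{|A|^2}{16\pi}\,.
\end{equation*}
Our only assumption on the sources is that they are measurable, do not both vanish, and obey
\begin{equation}\label{eq:decay}
e+a\le\varpi:=c_0(1+r)^{-3-\epsilon}
\end{equation}
for some $c_0,\epsilon>0$, where $r$ is the distance from a fixed point. The constant $c_0$ may be arbitrarily large.

Let $N$ be the lapse and $\chi=N\psi$. The ADM Hamiltonian with its surface term \cite{ADM} is, apart from the mass of $\gamma$,
\begin{equation}\label{eq:Hbare}
H=-\frac{1}{2\pi G}\int\nabla\chi\cdot\nabla\psi+\int\chi\,F(\psi)\,,
\end{equation}
where
\begin{equation}\label{eq:F}
F(\psi)=\psi^{-3}\!\int\!\sqrt{m^2\psi^4+|p|^2}\,d\mu_x+G\,a\,\psi^{-7}.
\end{equation}
Varying $\chi$ gives the Hamiltonian constraint, $-\Delta\psi=2\pi GF(\psi)$.

We apply \eqref{eq:GFC} to $S=-\int H\,dt$, with the first term of \eqref{eq:Hbare} as the gravitational action and the second as the initial condition. The first term is bilinear, so there are no gravitational vertices at any order, and \eqref{eq:GFC} coincides with its Polchinski form. With a mass-like regulator, the propagator between $\chi$ and $\psi$ is
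\begin{equation*}
C_k=(-\Delta+k^2)^{-1}.
\end{equation*}
Writing $\phi$ for the conformal factor as an argument of the running Hamiltonian $H_k[\chi,\phi]$, we obtain
\begin{equation}\label{eq:flowH}
\boxed{\;\partial_kH_k=2\pi G\;\frac{\delta H_k}{\delta\phi}\cdot\partial_kC_k\cdot\frac{\delta H_k}{\delta\chi}\;}
\end{equation}
The lapse is a Lagrange multiplier, so we take $H_k=\int\chi\,\E_k[\phi]$. The flow preserves this form and becomes
\begin{equation}\label{eq:flow}
\partial_k\E_k=2\pi G\,D\E_k\cdot\partial_kC_k\,\E_k\,,\qquad \E_\infty[\phi]=F(\phi)\,,
\end{equation}
where $D$ is the derivative with respect to $\phi$.

Equation \eqref{eq:flow} is of Burgers type, and such equations generally develop shocks. This one does not. Let $\mathcal P$ be the set of bounded continuous functions with positive infimum, and let $Y=\varpi L^\infty$. By a \emph{solution} we mean a map $\E:[0,\infty]\times\mathcal P\to Y$ that is continuous together with $D\E$, is $C^1$ for $0<k<\infty$, and obeys \eqref{eq:flow}. Let $\chi_j$ be the harmonic function that tends to $1$ at the $j$th end and to $0$ at the others. With a single end, $\chi_j=1$.

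\begin{theorem}\label{th:flow}
For every $G>0$ the flow \eqref{eq:flow} has exactly one solution. It is $\E_k[\phi]=F(\psi_k)$, where $\psi_k$ is the unique solution in $\mathcal P$ of
\begin{equation}\label{eq:gap}
\psi=\phi+2\pi G\,C_kF(\psi)\,.
\end{equation}
The density $\E_k$ does not increase as $k$ is lowered. The exact ADM energy at the $j$th end is
\begin{equation}\label{eq:ADM}
E_j=M_j(\gamma)/G+H_{k=0}[\chi_j,1]\,,
\end{equation}
where $M_j(\gamma)$ is the geometric ADM mass of $\gamma$.
\end{theorem}

From now on $\phi=1$, $\chi=\chi_j$ and $0\le k<\infty$, and we write $H_k(G)$ for $H_k[\chi_j,1]$.

\subsection*{\color{blue}Summing the PM expansion}

Inserting $\E_k=\sum_nG^n\E_{k,n}$ into \eqref{eq:flow} gives the triangular system
\begin{equation*}
\partial_k\E_{k,n}=2\pi\sum_{i+l=n-1}D\E_{k,i}\cdot\partial_kC_k\,\E_{k,l}\,.
\end{equation*}
Let $f_n$ be the $n$th derivative at $\psi=1$ of the matter term in \eqref{eq:F}, and put $V=2\pi C_ke$. The first orders are
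\begin{align*}
\E_k[1]&=e+G\,(a+f_1V)\\
&\quad+G^2\big[2\pi f_1C_k(a+f_1V)+\tfrac12f_2V^2-7aV\big]+\dots
\end{align*}
As a formal check, take two point masses at rest at distance $d$ in flat space, and drop their self-fields. With $N_k=e^{-kd}$ one finds
\begin{equation*}
H_k=M-N_k\frac{Gm_1m_2}{d}+\frac{N_k^2}{2}\,\frac{G^2m_1m_2M}{d^2}+\dots\,,
\end{equation*}
where $M=m_1+m_2$. The two running coefficients obey the same relation as in the 1PN calculation of \cite{GFC1}.

To sum the series we need to locate its singularities in the complex $G$ plane. The nonlinearity \eqref{eq:F} mixes several powers of $\psi$ and two powers of $G$, but it has a simple structure in the variable $w=\psi^4/G$. A displacement of $\psi$ along the source $2\pi GF$ changes $w$ at the rate
\begin{equation}\label{eq:key}
\frac{dw}{d\psi}\,2\pi GF=8\pi\left[\int\!\sqrt{m^2Gw+|p|^2}\,d\mu_x+\frac{a}{w}\right].
\end{equation}
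If $G$ and $w$ lie in the right half-plane, then $Gw$ avoids the negative axis, and both terms have non-negative real part. This holds for all masses and momenta. The source therefore pushes $w$ away from the imaginary axis. The propagator averages $\psi$ with positive weights, and the sets on which $\RE w$ is bounded below are convex in $\psi$. Together these two facts trap the solution in the sector
\begin{equation*}
\Sec=\big\{\psi\ne0:\ |\arg\psi-\tfrac14\arg G|<\tfrac{\pi}{8}\big\}\,.
\end{equation*}

\begin{theorem}\label{th:half}
Let $\RE G>0$. Equation \eqref{eq:gap} with $\phi=1$ has exactly one continuous solution whose values lie in a compact subset of $\Sec$. It is holomorphic in $G$, agrees with Theorem~\ref{th:flow} for real $G$, and satisfies
\begin{equation}\label{eq:positive}
\RE\frac{\psi_k-1}{G}\ge0\,,\qquad \RE H_k(G)\ge0\,.
\end{equation}
\end{theorem}

The half-plane does not depend on the data or on $k$. The data enter only through the radius $\rho$ of a disc of analyticity around $G=0$. Let $U_e=\sup4\pi C_0e$ and $U_a=\sup4\pi C_0a$ be the largest Newtonian potentials, per unit $G$, of the two sources. Define $\rho>0$ by
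\begin{equation}\label{eq:rho}
6\rho\,U_e+11\rho^2\,U_a=1\,.
\end{equation}
The union of the half-plane and the disc $|G|<\rho$ is mapped onto the unit disc by
\begin{equation}\label{eq:z}
z=\frac{\sin\alpha}{\sin(\alpha+\pi/3)}\,,\qquad \alpha=\frac23\arctan\frac{G}{\rho}\,.
\end{equation}
The positive axis becomes the interval $0<z<1$, and the inverse map is
\begin{equation*}
G(z)=\rho\,\tan\!\Big(\frac32\arctan\frac{\sqrt3\,z}{2-z}\Big)\,.
\end{equation*}
Substitute $G(z)$ into the PM series of $H_k$ and re-expand it as $\sum_lb_lz^l$. The coefficient $b_l$ is a linear combination of the PM coefficients of order at most $l$. Conformal maps of this kind are familiar from critical phenomena \cite{LGZJ}. In our case the required analyticity is proved, and the positivity \eqref{eq:positive} bounds the remainder.

\begin{theorem}\label{th:sum}
For all $G>0$, $k\ge0$ and $n\ge0$,
\begin{equation}\label{eq:error}
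\boxed{\;\Big|H_k-\sum_{l=0}^nb_lz^l\Big|\le\frac{z^{n+1}}{1-z}\int\chi\,(5e+6\rho a)\;}
\end{equation}
The same bound holds for the re-expanded series of $(\psi_k-1)/G$, uniformly on $\Sigma$, with the integral replaced by $5/(12\rho)$. The re-expanded series of the lapse also converges. The PM series of all three quantities are Borel summable to their exact values at every $G>0$.
\end{theorem}

At $G=\rho$ the bound halves with each order. For $G\gg\rho$ one has $1-z\simeq4\rho/(3\sqrt3\,G)$, so the number of orders needed for a given accuracy grows at most like $(G/\rho)\log(G/\rho)$. Thus finite truncations of the flow determine the strong-field energy and geometry to any accuracy. There is no correction invisible to perturbation theory.

\subsection*{\color{blue}Two-sided bounds for black holes}

Consider vacuum data, $\mu=0$. The main example is a Brill--Lindquist metric $\gamma$ with Bowen--York curvature $A$. These are the puncture data of numerical relativity \cite{BY}, and they satisfy \eqref{eq:decay} for any number of holes and any separations, momenta and spins. At fixed $\gamma$, the constant $G$ only multiplies $A$. Our series is then an expansion in momenta and spins, and each coefficient is exact in the masses and separations that define $\gamma$.

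\begin{theorem}\label{th:pade}
In vacuum $H_k(G)=G\,h(G^2)$, where
\begin{equation}\label{eq:stieltjes}
h(\lambda)=\int_0^{1/\rho^2}\frac{d\sigma(s)}{1+s\lambda}=\sum_n(-\lambda)^nh_n
\end{equation}
for a finite positive measure $\sigma$. For every $\lambda>0$ the Pad\'e approximants of $h$ obey
\begin{equation}\label{eq:pade}
[n-1/n]\le h(\lambda)\le[n/n]\,,
\end{equation}
and both sides converge monotonically to $h(\lambda)$. The series diverges for $\lambda>h_0/h_1$, and $H_k$ has singularities on the imaginary $G$ axis.
\end{theorem}

The last statement shows that the half-plane in Theorem~\ref{th:half} cannot be replaced by a wider sector, and that resummation is necessary. The bounds apply at every end. They therefore enclose the total energy, the individual ADM masses of the holes, and hence the binding energy.

As an illustration, take one hole with bare mass $M_0$ and spin $J$. Put $G=1$ and $j=J/M_0^2$. Two orders give
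\begin{equation*}
\frac{E}{M_0}=1+\frac25\,j^2-\frac{266}{825}\,j^4+\dots\,,
\end{equation*}
where the $j^2$ term is known from \cite{Gleiser}. By Theorem~\ref{th:pade} this series diverges for $j^2>165/133$. Nevertheless, for every spin,
\begin{equation*}
1+\frac{2j^2/5}{1+133j^2/165}\;\le\;\frac{E}{M_0}\;\le\;1+\frac25\,j^2 .
\end{equation*}

\subsection*{\color{blue}Future directions}

We have shown that the classical RG equation, in canonical form, is well posed at arbitrary coupling and comes with a convergent approximation scheme. The results concern the Hamiltonian and the fields on one slice. They do not establish the summability of scattering angles or waveforms, which also involve time evolution. Integrating out the radiative variables as well is the main open problem. The pole of the covariant flow indicates that a different regulator, or a complex path in $k$, will be needed for that step.

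Two smaller questions also remain. Our proofs use the positivity and monotonicity of the kernel $C_k$, and it would be useful to know which other regulators share the conclusions. Our sources are bounded densities or asymptotic ends, so dimensionally regularised point particles are not covered. For a hole represented by an end, it is the bare mass that is held fixed in the expansion.

\appendix
\onecolumngrid
\section*{Supplementary Material}

\subsection{Preliminaries}

Let $X$ be the space of bounded continuous functions on $\Sigma$ with the supremum norm, and write $\Phi=2\pi GF$. With the principal square root, $F(x,\psi)$ is holomorphic for $|\arg\psi|<\pi/4$. On compact subsets of this sector it is bounded by a constant times $e+a$. By Cauchy's estimates, $\psi\mapsto F(\psi)$ is a holomorphic map into $Y$ on the open set of $\psi\in X$ with values in such a compact subset. A prime denotes $\partial_\psi$.

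We use the following standard facts about asymptotically flat manifolds.
\begin{itemize}
\item If $V\ge0$ is bounded, $u\to0$ at infinity and $(-\Delta+V)u\ge0$, then $u\ge0$. Equations hold in $W^{2,s}_{\rm loc}$ for all finite $s$.
\item The kernel of $C_k$ is symmetric, positive and decreasing in $k$, and $C_0(x,y)\le{\rm const}/{\rm dist}(x,y)$. Hence $C_k$ maps $Y$ to continuous functions that vanish at infinity.
\item For $k>0$ we have $k^2C_k\chi=\chi$ whenever $\chi$ is bounded and harmonic. In particular $\|C_k\|_{X\to X}=k^{-2}$. Also $\partial_kC_k=-2kC_k^2$.
\end{itemize}
Set $C_\infty=0$. The map $k\mapsto C_k$ is norm continuous from $[0,\infty]$ to the operators $Y\to X$. At $k=0$ this follows from Dini's theorem applied to $(C_0-C_k)\varpi$.

For $\Lambda>0$ define
\begin{equation*}
L=\Lambda\varpi\,,\qquad \R=(-\Delta+k^2+L)^{-1},\qquad q=\R(L)\,,\qquad T\psi=\phi+\R\big[L(\psi-\phi)+\Phi(\psi)\big]\,.
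\end{equation*}
The kernel of $\R$ is positive. By the resolvent identity, $1+C_kL$ is invertible on $X$ with inverse $1-\R L$, and
\begin{equation}\label{eq:factor}
\psi-\phi-C_k\Phi(\psi)=(1+C_kL)(\psi-T\psi)\,.
\end{equation}
So the solutions of \eqref{eq:gap} are the fixed points of $T$, for any $\Lambda$. Moreover, $1-C_k\Phi'$ is invertible whenever $1-DT$ is.

\begin{lemma}\label{lem:escape}
We have $0<q\le1-\tau$, where $\tau=\exp(-\sup C_0L)>0$.
\end{lemma}

\noindent\emph{Proof.} Put $\xi=C_0L$ and $s=1-e^{-\xi}$. Then $-\Delta s=e^{-\xi}(L+|\nabla\xi|^2)\ge L(1-s)$. Hence $(-\Delta+k^2+L)(s-q)\ge0$, and $q\le s\le1-\tau$. \hfill$\square$

\begin{lemma}\label{lem:EH}
Let $\D$ be a bounded, connected, open subset of a complex Banach space. Let $T:\D\to\D$ be holomorphic, with $T(\D)$ at positive distance from the complement of $\D$. Then $T$ has a unique fixed point $\psi_*$, and $1-DT(\psi_*)$ is invertible.
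\end{lemma}

\noindent\emph{Proof.} Existence and uniqueness are the Earle--Hamilton theorem \cite{EH}. For small $\eta>0$, the map $\psi_*+(1+\eta)(T-\psi_*)$ also sends $\D$ into itself and fixes $\psi_*$. Cauchy's estimate for its iterates shows that $(1+\eta)^n\|DT(\psi_*)^n\|$ is bounded in $n$. The spectral radius of $DT(\psi_*)$ is therefore less than one. \hfill$\square$

\subsection{Details of the global solution}

Here we prove Theorem~\ref{th:flow}. Solvability of \eqref{eq:gap} at $k=0$ and $\phi=1$ is the classical existence result for the constraint \cite{Exist}. We need it for all $k$ and $\phi$, so we give a short proof. The Hamilton--Jacobi view of Polchinski's equation goes back to \cite{BK}.

\emph{Existence.} Let $G>0$ and $\phi\in\mathcal P$. On the positive axis $\Phi\ge0$ and $\Phi'\le0$, so every solution of \eqref{eq:gap} in $\mathcal P$ has $\psi\ge\phi$. Choose $\Lambda$ so that $-\Phi'\le L$ for all $\psi\ge\inf\phi$. Then $T$ maps the closed set $\{\psi\ge\phi\}$ into itself. The function $L\psi+\Phi(\psi)$ has slope in $[0,L]$, so by Lemma~\ref{lem:escape} the map $T$ is a contraction with constant $1-\tau$. This gives a unique solution $\psi_k[\phi]$. It also gives $\|DT\|<1$, so $1-C_k\Phi'$ is invertible.

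By the implicit function theorem, $\psi_k[\phi]$ and $D\psi_k[\phi]$ are continuous on $[0,\infty]\times\mathcal P$, and $\psi_k[\phi]$ is $C^1$ for $0<k<\infty$. Differentiating \eqref{eq:gap} gives
\begin{equation*}
D\psi_k=(1-C_k\Phi')^{-1},\qquad \partial_k\psi_k=(1-C_k\Phi')^{-1}\,\partial_kC_k\,\Phi\,.
\end{equation*}
Multiplying by $F'(\psi_k)$ shows that $\E_k=F(\psi_k)$ solves \eqref{eq:flow}. The initial condition holds because $\psi_\infty=\phi$. The implicit function theorem also gives analyticity in $(G,\phi)$ near $G=0$, locally uniformly in $k$. The Taylor coefficients in $G$ therefore solve the triangular system of the main text, and they are the PM coefficients.

\emph{Uniqueness.} Let $\tilde\E$ be any solution, and fix $k_0>0$ and $\phi_0\in\mathcal P$. Put $\psi=\psi_{k_0}[\phi_0]$ and consider the characteristic
\begin{equation*}
\phi(k)=\psi-C_k\Phi(\psi)=\phi_0+(C_{k_0}-C_k)\Phi(\psi)\,,\qquad k_0\le k\le\infty\,.
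\end{equation*}
The kernel $C_k$ decreases with $k$, so $\phi(k)\ge\phi_0$ and the curve stays in $\mathcal P$. By \eqref{eq:flow}, the difference $Z(k)=\tilde\E_k[\phi(k)]-F(\psi)$ satisfies
\begin{equation*}
\partial_kZ=2\pi G\,D\tilde\E_k[\phi(k)]\cdot\partial_kC_k\,Z\,,\qquad Z(\infty)=0\,.
\end{equation*}
The derivative $D\tilde\E$ is bounded on this compact curve, and $\|\partial_kC_k\|_{Y\to X}\le2c_0k^{-3}$ is integrable on $[k_0,\infty)$. Gr\"onwall's inequality gives $Z=0$. Hence $\tilde\E_{k_0}[\phi_0]=F(\psi)$, and the case $k_0=0$ follows by continuity.

\emph{Monotonicity.} Differentiating $(-\Delta+k^2)(\psi_k-\phi)=\Phi(\psi_k)$ gives
\begin{equation*}
(-\Delta+k^2-\Phi')\,\partial_k\psi_k=-2k(\psi_k-\phi)\le0\,.
\end{equation*}
Thus $\partial_k\psi_k\le0$ and $\partial_k\E_k=F'\partial_k\psi_k\ge0$.

\emph{Endpoint.} At $k=0$ and $\phi=1$, equation \eqref{eq:gap} is the Hamiltonian constraint. The geometric ADM mass of $\psi^4\gamma$ at the $j$th end is $M_j(\gamma)-\frac1{2\pi}\oint_j\partial_r\psi$. Green's identity with $\chi_j$ gives $-\oint_j\partial_r\psi=\int\chi_j\Phi(\psi)$. This proves \eqref{eq:ADM}. \hfill$\square$

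\subsection{Details of the continuation to complex coupling}

Here we prove Theorem~\ref{th:half}. We combine the method of invariant convex sets for elliptic systems \cite{Weinberger} with Lemma~\ref{lem:EH}. The Earle--Hamilton theorem was used in a similar way for the self-consistent equations of random matrix theory \cite{HRS}. What is specific to gravity is the identity \eqref{eq:key}.

Fix $G$ with $\RE G>0$, and set $\phi=1$. The sector $\Sec$ contains the positive axis and lies inside $|\arg\psi|<\pi/4$. For $\delta>0$ define the closed set
\begin{equation*}
\K_\delta=\{\psi\in\Sec:\ \RE(\psi^4/G)\ge\delta\}\,.
\end{equation*}
Put $\delta_0=\RE(1/G)$ and fix $0<\delta<\delta_0$. Then $1$ is an interior point of $\K_\delta$. Let $d_0>0$ be its distance from the boundary.

\emph{Step 1: $\K_\delta$ is convex.} Write $e^{-i\arg G/4}\psi=x+iy$ and $t=\tan(\pi/8)$. Since $t^2+t^{-2}=6$,
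\begin{equation*}
|G|\,\RE(\psi^4/G)=x^4-6x^2y^2+y^4=(x+ty)(x-ty)(x+y/t)(x-y/t)\,.
\end{equation*}
All four factors are positive in $\Sec$, which is the sector $|y|<tx$. Their geometric mean is concave, so its superlevel sets are convex.

\emph{Step 2: the domain.} On $\K_\delta$ we have $|\psi|^4\ge\delta|G|$. The estimate
\begin{equation}\label{eq:Fbound}
|F(\psi)|\le\int\!\sqrt{m^2|\psi|^{-2}+|p|^2|\psi|^{-6}}\,d\mu_x+|G|\,a\,|\psi|^{-7}
\end{equation}
then gives $|\Phi|\le c_1(e+a)$ on all of $\K_\delta$, for some constant $c_1$. Put $\beta=c_1C_0\varpi$ and
\begin{equation*}
\D=\Big\{\psi\in X:\ \inf_x{\rm dist}\big(\psi(x),\mathbb C\setminus\K_\delta\big)>0\,,\quad\sup_x\big(|\psi(x)-1|-\beta(x)\big)<1\Big\}\,.
\end{equation*}
This set is open, bounded and convex, and it contains the constant $1$. Its elements take values in
\begin{equation*}
Q=\K_\delta\cap\{|\psi-1|\le1+\sup\beta\}\,,
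\end{equation*}
which is a compact subset of $\Sec$. Neither $\D$ nor $Q$ depends on $\Lambda$.

\emph{Step 3: the source points inwards.} For $\psi\in Q$, the variable $w=\psi^4/G$ ranges over a compact subset of the right half-plane. So $\RE(1/w)$ has a positive lower bound. Also $|\arg\psi^4|<\pi$, so the numbers $s\psi^4+1-s$ with $s\in[0,1]$ range over a compact subset of $\mathbb C\setminus(-\infty,0]$. Their square roots have real part bounded below by a positive constant. Taking $s=m^2/(m^2+|p|^2)$ in \eqref{eq:key}, we find $c_2>0$ such that
\begin{equation*}
\RE\big(4\psi^3\,\Phi(x,\psi)/G\big)\ge c_2\,\big(e(x)+a(x)\big)\qquad\text{for all }\psi\in Q\,.
\end{equation*}
Put $\theta=(e+a)/L$, so that $0\le\theta\le1/\Lambda$ and $|\Phi/L|\le c_1\theta$. For large $\Lambda$ the point $\psi+\Phi/L$ stays in $\Sec$. Expanding the fourth power gives
\begin{equation*}
\RE\frac{(\psi+\Phi/L)^4}{G}\ge\delta+c_2\theta-c_3\theta^2,
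\end{equation*}
with $c_3$ independent of $\Lambda\ge1$. We fix $\Lambda$ so large that also $c_3/\Lambda\le c_2$. Then
\begin{equation}\label{eq:inward}
\psi+\Phi(x,\psi)/L(x)\in\K_\delta\qquad\text{for all }\psi\in Q,\ x\in\Sigma\,.
\end{equation}

\emph{Step 4: $T$ maps $\D$ strictly into itself.} For $\psi\in\D$ we can write
\begin{equation*}
T\psi=(1-q)\cdot1+\R\big[L\,(\psi+\Phi/L)\big]\,.
\end{equation*}
The positive measure $\R(x,y)L(y)\,dy$ has total mass $q(x)$. By \eqref{eq:inward} and Step 1, it follows that $T\psi(x)=(1-q)\cdot1+q\,\zeta$ for some $\zeta\in\K_\delta$. Lemma~\ref{lem:escape} gives $1-q\ge\tau$. By convexity, the disc of radius $\tau d_0$ around $T\psi(x)$ lies in $\K_\delta$.

For the second condition in the definition of $\D$, note that $(-\Delta+k^2+L)\beta\ge L\beta+c_1\varpi$. Therefore
\begin{equation*}
|T\psi-1|\le\R\big[L(\beta+1)+c_1\varpi\big]\le\beta+q\le\beta+1-\tau\,.
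\end{equation*}
So $T(\D)$ lies at distance at least $\tau\min(1,d_0)$ from the complement of $\D$. By Lemma~\ref{lem:EH} and \eqref{eq:factor}, equation \eqref{eq:gap} has a unique solution in $\D$, and $1-C_k\Phi'$ is invertible at that solution.

\emph{Step 5: uniqueness and holomorphy.} Suppose that a solution takes values in a compact subset of $\Sec$. For small $\delta$ this subset lies in the interior of $\K_\delta$, and then $|\psi-1|=|C_k\Phi|\le\beta$. So the solution belongs to $\D$ for all small $\delta$. Any two such solutions belong to a common $\D$ and are equal. In particular, the solution of Step 4 does not depend on $\delta$, and for real $G$ it is the solution of Theorem~\ref{th:flow}.

The implicit function theorem gives a local branch of solutions that is holomorphic in $G$ and continuous in $k$, including at $k=0$. For nearby parameters, its values remain in a compact subset of the corresponding sector. By uniqueness, this branch is $\psi_k$.

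\emph{Step 6: positivity.} Letting $\delta\uparrow\delta_0$ shows that $\psi_k(x)\in\K_{\delta_0}$. This convex set contains $1$, where $\RE(\psi^4/G)=\delta_0$. The derivative of $\RE(\psi^4/G)$ at $1$, along the segment towards $\psi_k(x)$, is therefore non-negative. This says that $u=(\psi_k-1)/G$ has $\RE u\ge0$.

Since $u=2\pi C_kF$ and $k^2C_k\chi=\chi$, for $k>0$ we have
\begin{equation*}
H_k=\int\chi F=\frac{k^2}{2\pi}\int\chi\,u\,.
\end{equation*}
As $\chi>0$, this gives $\RE H_k\ge0$. The case $k=0$ follows by continuity. \hfill$\square$

\subsection{Details of the resummation}

Here we prove Theorem~\ref{th:sum}.

\emph{The disc.} For $|\psi-1|\le1/8$, the estimate \eqref{eq:Fbound} together with $(8/7)^3<3/2$ and $(8/7)^7<21/8$ gives
\begin{equation}\label{eq:discF}
|F|\le\tfrac32\,e+\tfrac{21}8\,|G|\,a\,.
\end{equation}
For $|G|<\rho$ it follows from \eqref{eq:rho} that
\begin{equation*}
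|C_k\Phi|\le\tfrac18\big(6|G|U_e+11|G|^2U_a\big)<\tfrac18\,.
\end{equation*}
So $\psi\mapsto1+C_k\Phi(\psi)$ maps the ball $\|\psi-1\|<1/8$ strictly into itself. Lemma~\ref{lem:EH} and the implicit function theorem give a solution that is holomorphic for $|G|<\rho$. For $0<G<\rho$ it is real by uniqueness, so it is the solution of Theorem~\ref{th:flow}. By the identity theorem it agrees with the solution of Theorem~\ref{th:half} on the half-disc. Hence $\psi_k$ and $H_k$ are holomorphic on
\begin{equation*}
\mathcal U=\{\RE G>0\}\cup\{|G|<\rho\}\,.
\end{equation*}
Throughout $\mathcal U$ the function $\psi_k$ has no zeros and $1-C_k\Phi'$ is invertible.

\emph{The map.} The function $\arctan$ sends the right half-plane onto the strip of real parts $(0,\pi/2)$, and the unit disc onto the strip $(-\pi/4,\pi/4)$. So $\alpha$ maps $\mathcal U$ bijectively onto $-\pi/6<\RE\alpha<\pi/3$. Next, $e^{2i\alpha}$ maps this strip onto a half-plane, and $z$ is a M\"obius function of $e^{2i\alpha}$. Finally,
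\begin{equation*}
|\sin(\alpha+\pi/3)|^2-|\sin\alpha|^2=\sin(\pi/3)\,\sin(2\RE\alpha+\pi/3)
\end{equation*}
is positive inside the strip and vanishes on its edges. Thus \eqref{eq:z} maps $\mathcal U$ conformally onto $|z|<1$, with $z(0)=0$.

\emph{The error bounds.} Carath\'eodory's lemma states that a holomorphic function $g=\sum g_lz^l$ with $\RE g\ge0$ on the unit disc has $|g_l|\le2\RE g_0$ for $l\ge1$. By \eqref{eq:discF}, on $|G|<\rho$ we have
\begin{equation*}
|H_k|\le B:=\int\chi\,\big(\tfrac32e+\tfrac{21}8\rho a\big)\,.
\end{equation*}
Together with \eqref{eq:positive}, this gives $\RE(H_k+B)\ge0$ on all of $\mathcal U$. Since $H_k(0)=\int\chi e$, we obtain
\begin{equation*}
|b_l|\le2\Big(\int\chi e+B\Big)\le\int\chi\,(5e+6\rho a)\qquad(l\ge1)\,.
\end{equation*}
Summing the geometric tail proves \eqref{eq:error}.

For $u=(\psi_k-1)/G$, the Schwarz lemma gives $|u|\le1/(8\rho)$ on $|G|<\rho$. At $G=0$ we have $u=2\pi C_ke\le U_e/2\le1/(12\rho)$. Applying Carath\'eodory's lemma to $u+1/(8\rho)$ bounds the coefficients of $u$ by $5/(12\rho)$.

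Varying $\psi$ in \eqref{eq:Hbare} gives the lapse equation $-\Delta(N\psi)=\Phi'(\psi)\,N\psi$. The solution with the boundary values of $\chi_j$ is $N=\psi_0^{-1}(1-C_0\Phi')^{-1}\chi_j$, where $\psi_0=\psi_{k=0}$. It is holomorphic on $\mathcal U$, so its series in $z$ converges for $|z|<1$.

\emph{Borel summability.} Suppose that $g=\sum g_nG^n$ is holomorphic on a neighbourhood of the closed disc with diameter $[0,G]$. Borel's theorem \cite{Hardy} states that
\begin{equation*}
g(G)=\int_0^\infty e^{-t}\sum_n\frac{g_n(Gt)^n}{n!}\,dt\,.
\end{equation*}
For every $G>0$ this disc lies in $\mathcal U$. \hfill$\square$

\subsection{Details of the black-hole bounds}

\emph{Proof of Theorem~\ref{th:pade}.} For $\mu=0$, equation \eqref{eq:gap} depends only on $\lambda=G^2$. So $H_k=Gh(\lambda)$, where $h=\int\chi\,a\,\psi_k^{-7}$ is holomorphic on $\mathbb C\setminus(-\infty,-\rho^2]$ and real on $(-\rho^2,\infty)$.

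We use the Herglotz--Cauer representation \cite{Cauer}. A function that is holomorphic with non-negative real part for $\RE G>0$, and real for $G>0$, has the form
\begin{equation*}
c\,G+\int_{[0,\infty)}\frac{G\,d\nu(t)}{G^2+t}\,,\qquad c\ge0\,,\quad\nu\ge0\,,\quad\int\frac{d\nu(t)}{1+t}<\infty\,.
\end{equation*}
By Theorem~\ref{th:half} this applies to $H_k$, so $h=c+\int d\nu(t)/(\lambda+t)$. Since $h$ is holomorphic and real on $(-\rho^2,\rho^2)$, Stieltjes inversion shows that $\nu$ vanishes on $[0,\rho^2)$. The substitution $s=1/t$ gives \eqref{eq:stieltjes}, with $c$ as an atom of $\sigma$ at $s=0$.

For any function of the form \eqref{eq:stieltjes} and any $\lambda>0$, the approximants $[n-1/n]$ increase to $h(\lambda)$ and the approximants $[n/n]$ decrease to it \cite[Ch.~5]{Baker}. If $\sigma$ has finite support, they are eventually exact. This proves \eqref{eq:pade}.

The first two moments are $h_0=\int\chi a>0$ and $h_1=14\pi\int\chi\,a\,C_ka>0$. Hence $s_*=\max\operatorname{supp}\sigma\ge h_1/h_0>0$. The radius of convergence is $1/s_*\le h_0/h_1$. All the $h_n$ are positive, so by Pringsheim's theorem $\lambda=-1/s_*$ is a singular point. It corresponds to $G=\pm i/\sqrt{s_*}$. \hfill$\square$

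\medskip
\emph{The spinning hole.} Take $G=1$ and $M_0=2$, so that $J=4j$. In isotropic coordinates $(r,\vartheta,\varphi)$, the conformal factor relative to flat space is $\Psi=1+1/r+J^2u+O(J^4)$. It obeys
\begin{equation*}
-\Delta_{\rm flat}\Psi=\tfrac94J^2\,r^{-6}\sin^2\!\vartheta\;\Psi^{-7}\qquad(r>0)\,.
\end{equation*}
With $\ell=1/(1+r)$, the first correction satisfies $-\Delta_{\rm flat}u=\frac32\,r\ell^7\,[1-P_2(\cos\vartheta)]$. The bounded solution that vanishes at infinity \cite{Gleiser} is $u=u_0+u_2P_2$, with
\begin{equation*}
u_0=\tfrac1{40}\big(\ell+\ell^2+\ell^3-4\ell^4+2\ell^5\big)\,,\qquad u_2=-\tfrac1{20}\,\ell^3(1-\ell)^2,
\end{equation*}
as substitution confirms. The energy is $E=2+\frac1{2\pi}\int\frac94J^2r^{-6}\sin^2\!\vartheta\,\Psi^{-7}d^3x$. The average of $P_2$ with weight $\sin^2\vartheta$ is $-1/5$, so
\begin{align*}
E&=2+3J^2\!\int_0^1\!\ell^2(1-\ell)^3\,d\ell-21J^4\!\int_0^1\!\ell^2(1-\ell)^4\big(u_0-\tfrac15u_2\big)\,d\ell+\dots\\
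&=2+\frac{J^2}{20}-21J^4\Big(\frac{131}{1108800}+\frac{2}{1108800}\Big)+\dots
=2+\frac{J^2}{20}-\frac{133}{52800}\,J^4+\dots
\end{align*}
This is the series quoted in the main text. The bounds given there are the approximants $[0/1]$ and $[0/0]$.

\subsection{The pole of the covariant flow}

The regulator of \cite{GFC1} is $R_k=(\mathbf q^2-k^2)\,\theta(k^2-\mathbf q^2)$. For $|\mathbf q|<k$ it replaces the denominator $\mathbf q^2-\omega^2$ of the propagator by $k^2-\omega^2$. Write $S_k=S_{\rm pp}+\kappa S_1+\dots$, as in that reference.

Consider two particles on circular orbits $\mathbf x_a=r_a(\cos\Omega t,\sin\Omega t,0)$, with $r_1>0>r_2$. Put $v_a=\Omega r_a$ and $\Gamma_a=(1-v_a^2)^{-1/2}$. Inserting their stress tensors into the harmonic-gauge flow of \cite{GFC1} gives, per unit time,
\begin{equation*}
\partial_kS_1=-\frac k4\sum_{n\in\mathbb Z}\frac{I_n(k)}{(k^2-n^2\Omega^2)^2}\,,
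\end{equation*}
\begin{equation*}
I_n(k)=\frac{k^3}{6\pi^2}\sum_{a,b}m_am_b\Gamma_a\Gamma_b\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\cos(n\varphi)\,\Big[(1-y)^2-\frac{1}{2\Gamma_a^2\Gamma_b^2}\Big]\,\mathcal J(kd_{ab})\,.
\end{equation*}
Here $y=v_av_b\cos\varphi$ and $\Omega^2d_{ab}^2=v_a^2+v_b^2-2y$. The function
\begin{equation*}
\mathcal J(s)=\frac{3(\sin s-s\cos s)}{s^3}=1-\frac{s^2}{10}+\frac{s^4}{280}-\dots
\end{equation*}
comes from the integral over the ball $|\mathbf q|<k$. The integrand is analytic in $\varphi$, so the sum over $n$ converges. The terms with $|n|\ne2$ are regular near $k=2\Omega$.

At $k=2\Omega$ and small velocities, the leading contribution to $I_{\pm2}$ comes from the $y^2$ term of
\begin{equation*}
\big(\tfrac12-2y+y^2\big)\big(1+\tfrac45y+\tfrac8{35}y^2\big)\,.
\end{equation*}
Its coefficient is $-17/35$. Since $\cos(2\varphi)\cos^2\varphi$ has average $1/4$,
\begin{equation*}
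I_{\pm2}(2\Omega)=-\frac{17\,\Omega^3}{105\,\pi^2}\sum_{a,b}m_am_b\,v_a^2v_b^2\,\big[1+O(v^2)\big]\,.
\end{equation*}
All terms have the same sign, so the result is non-zero whether or not the self-terms $a=b$ are kept. Hence $\partial_kS_1$ has a double pole at $k=2\Omega$, and $S_1$ is unbounded there. An $i\epsilon$ prescription can pass around the pole, but there is no continuous real trajectory through it. The Post-Newtonian expansion of the propagator does not see the pole, because it is an expansion in $\omega^2/k^2$.

\end{document}
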